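\documentclass[11pt, a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\gl}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cv}{\mathcal{V}}
\newcommand{\cy}{\mathcal{Y}}
\newcommand{\xx}{\mathscr{X}}
\newcommand{\ka}{\mathfrak{a}}
\newcommand{\kg}{\mathfrak{g}}
\newcommand{\kn}{\mathfrak{n}}
\newcommand{\kl}{\mathfrak{l}}
\newcommand{\bz}{\mathbf{Z}}
\newcommand{\br}{\mathbf{R}}
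\newcommand{\rv}{\mathrm{v}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ec}{\mathrm{Ec}}
\newcommand{\ep}{\epsilon}
\newcommand{\fq}{\mathbf{F}_{q}}
\newcommand{\fqbar}{\overline{\mathbf{F}}_{q}}

\title{Complementary polytopes and Arthur's weighted orbital integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Z.~Chen's theorem that Arthur's weighted orbital integrals can be computed from the numbers of rational points on the fundamental domains of affine Springer fibers, and we replace his recursion by a closed formula. The idea is that both quantities are integrals of linear combinations of the face volumes of one polytope, so that parabolic descent and M\"obius inversion suffice to compare them. We also recover his formulas for $\gl_{2}$ and $\gl_{3}$ without affine pavings.
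\end{abstract}

\maketitle

\section{Introduction}

Let $F=\fq(\!(\ep)\!)$ and $\co=\fq[\![\ep]\!]$, and write $\val$ for the valuation on $\overline{F}$ with $\val(\ep)=1$. We consider a split connected reductive group $G$ over $\fq$ whose Weyl group has order less than $\mathrm{char}(\fq)$, and put $K=G(\co)$. Let $\gamma\in\kg(F)$ be integral and regular semisimple, and suppose that its centralizer $T$ has a totally ramified splitting field. Denote by $M_{0}$ the smallest Levi subgroup over $F$ containing $T$, and by $\cl$ the set of Levi subgroups containing $M_{0}$.

To each point $x=gK$ of the affine grassmannian, Arthur attaches a convex polytope $\ec(x)$ in $\ka_{M_{0}}$. For $M\in\cl$, the volume of its projection to $\ka_{M}^{G}$ is the weight $\rv_{M}(g)$ in the weighted orbital integral
$$
J_{M}(\gamma)=\int_{T(F)\backslash G(F)}\mathbf{1}_{\kg(\co)}\big(\Ad(g)^{-1}\gamma\big)\,\rv_{M}(g)\,\frac{dg}{dt}.
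$$
The condition $\Ad(g)^{-1}\gamma\in\kg(\co)$ defines the affine Springer fiber $\xx_{\gamma}$. Let $\Sigma_{\gamma}$ be the polytope of a regular point $x_{0}$ of $\xx_{\gamma}$. The \emph{fundamental domain} $F_{\gamma}$ of Chen \cite{C1} consists of the points $x\in\xx_{\gamma}$ which lie in the same component of the affine grassmannian as $x_{0}$ and satisfy $\ec(x)\subset\Sigma_{\gamma}$. Replacing $G$ by $L\in\cl$ gives $F_{\gamma}^{L}$.

The main result of \cite{C2} is that $J_{M}(\gamma)$ can be expressed through the numbers $|F_{\gamma}^{L}(\fq)|$, $L\in\cl$. The expression is obtained there as the solution of a recursion (\cite{C2}, \S4.3). We prove this result in the following closed form.

For $L\in\cl$, let $X^{L}$ be the coroot lattice of $L$ modulo that of $M_{0}$, let $r(L)$ be its rank, and let $\delta_{L}=\frac12\val\det(\ad\gamma\,|\,\kg/\kl)$. Write $M\vee L$ for the smallest element of $\cl$ containing $M$ and $L$, and $\pi_{L}$ for the projection to $\ka_{L}^{G}$. Put
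$$
c_{M}(L)=\begin{cases}
[X^{M\vee L}:X^{M}\oplus X^{L}]\cdot\vol\big(\pi_{M\vee L}(\Sigma_{\gamma})\big),&\text{if } X^{M}\cap X^{L}=0,\\
0,&\text{otherwise.}
\end{cases}
$$
These numbers depend on $\gamma$ only through its root valuations, by proposition \ref{bound}.

\begin{thm}\label{main}
Let $\mu$ be the M\"obius function of the ordered set $\cl$, and let $T^{1}$ be the kernel on $T(F)$ of the Kottwitz homomorphism of $M_{0}$. For every $M\in\cl$,
$$
J_{M}(\gamma)=\frac{1}{\vol_{dt}(T^{1})}\sum_{\substack{L,L'\in\cl\\ L\subset L'}}(-1)^{r(L')}\,\mu(L,L')\,c_{M}(L')\;q^{\delta_{L}}\,|F_{\gamma}^{L}(\fq)|.
$$
\end{thm}

We also give new proofs of the two explicit evaluations for $\gl_{3}$, theorems 1.1 and 1.2 of \cite{C2}. In them we take $\vol_{dt}(T^{1})=1$.

\begin{thm}[Chen]\label{split}
Let $G=\gl_{3}$, and let $\gamma$ be diagonal, with $\val\alpha_{12}(\gamma)=\val\alpha_{13}(\gamma)=n_{1}$ and $\val\alpha_{23}(\gamma)=n_{2}\geq n_{1}$. Put $\delta=2n_{1}+n_{2}$. Then
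$$
J_{T}(\gamma)=\sum_{i=1}^{n_{1}}i(q^{2i-1}+q^{2i-2})+\sum_{i=n_{1}+n_{2}}^{\delta-1}(2\delta-4i-3)q^{i}+(n_{1}^{2}+2n_{1}n_{2})q^{\delta}.
$$
If $M_{\alpha}$ is the Levi subgroup whose only positive root is $\alpha$, then
$$
J_{M_{\alpha}}(\gamma)=\sum_{\beta>0,\ \beta\neq\alpha}\ \sum_{i=1}^{\val\beta(\gamma)}(q^{\delta}-q^{\delta-i}).
$$
\end{thm}

\begin{thm}[Chen]\label{mixed}
Let $G=\gl_{3}$ and $\gamma=\diag\big(a,\left(\begin{smallmatrix}0&b\\ b\ep&0\end{smallmatrix}\right)\big)$, with $\val(a)=m$ and $\val(b)=n$. Put $d=\min\{2m,2n+1\}$. Then
$$
J_{M_{0}}(\gamma)=\sum_{d/2<k\leq d}(2k-d)q^{n+k}-\sum_{i=0}^{d-1}\big(\lfloor i/2\rfloor+1\big)q^{i}.
$$
\end{thm}

The last formula covers both cases $m\leq n$ and $m>n$ of Chen's statement.

The proof in \cite{C2} first passes to the $\xi$-weighted integrals of Chaudouard and Laumon \cite{CL}. It then counts the points of a large truncation of $\xx_{\gamma}$ by the Arthur-Kottwitz and the Harder-Narasimhan reductions. The boundary of the truncation needs a separate induction, and the case $M\neq M_{0}$ needs intermediate fundamental domains. Our proof uses none of these steps. In return it yields only the numerical statement, and not the geometric decompositions of \cite{C2}.

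The argument runs as follows. By an inequality of Goresky, Kottwitz and MacPherson \cite{GKM}, for every $x\in\xx_{\gamma}$ there is a \emph{complementary polytope}, whose Minkowski sum with $\ec(x)$ is $\Sigma_{\gamma}$. Its lattice points are the translations that move $\ec(x)$ into $\Sigma_{\gamma}$, so their number integrates to $|F_{\gamma}(\fq)|$, up to a volume factor. Both this number and the weight $\rv_{M}$ are linear combinations of the face volumes of the complementary polytope. By parabolic descent, the integral of a face volume depends only on the Levi subgroup $L$ that gives the direction of the face. We therefore need only the sum of the coefficients belonging to each $L$, and this can be read off from one large polytope in that direction.

Several of these ideas have a history. The complementary polytope appears in \cite{C2}, \S3.3, where it is credited to the referee and serves to justify the Arthur-Kottwitz partition. Weights that count lattice points, and their comparison with volumes, go back to the local trace formula \cite{A4}; see \cite{K2} and \cite{AK} for the toric point of view. Lemma \ref{span}(3) is a weak form of formulas of McMullen \cite{M2} and of Pukhlikov and Khovanskii \cite{PK}. Lemma \ref{average} is a version for polytopes of Arthur's product formula (\cite{A2}, Cor.~6.5), and the index in $c_{M}(L)$ is the coefficient of his descent formula (\cite{A3}, \S7). We prove both lemmas directly, from the polynomiality of volumes and lattice point counts under Minkowski addition.

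Theorem \ref{main} is proved in \S\ref{sec count}, after the preliminaries of \S\ref{sec prelim}. The last two sections contain the calculations.

\subsection*{Notations}

After a conjugation, $M_{0}$ contains a split maximal torus $A$ of $G$ defined over $\fq$. Let $\cf$ be the set of parabolic subgroups containing $M_{0}$, and $\cp(L)$ the set of those with Levi factor $L\in\cl$. We write $Q=LN_{Q}$, and $N_{Q}^{-}$ for the opposite radical. Gothic letters denote Lie algebras.

Let $\Lambda_{L}$ be $X_{*}(A)$ modulo the coroots of $L$, and let $\nu_{L}:L(F)\to\Lambda_{L}$ be the Kottwitz homomorphism (\cite{K1}, \S7), which sends $\lambda(\ep)$ to the class of $\lambda\in X_{*}(A)$. Then $X^{L}=\ker(\Lambda_{M_{0}}\to\Lambda_{L})$. This group is free, even if $\Lambda_{M_{0}}$ has torsion. Put $V^{L}=X^{L}\otimes\br$, $X=X^{G}$ and $V=V^{G}$. We have
$$
X^{L}=X\cap V^{L},\qquad V^{M\vee L}=V^{M}+V^{L},\qquad \ka_{L}^{G}=V/V^{L}.
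$$
The image in $X$ of a coroot $\alpha^{\vee}$ is written $\bar\alpha^{\vee}$.

Volumes in $V^{L}$ and $V/V^{L}$ are normalized by the lattices $X^{L}$ and $X/X^{L}$, and a space of dimension zero has volume $1$. The Euclidean normalization of \cite{C2} multiplies $J_{M}(\gamma)$ by the covolume of $X/X^{M}$, which is the volume factor in the statements given there. The Haar measures on $G(F)$, $L(F)$, $N_{Q}(F)$ and $\kn_{Q}(F)$ give mass $1$ to the $\co$-points.

\section{Orthogonal families and the affine Springer fibers}\label{sec prelim}

The results of this section are known. We include the short proofs of those that involve $\gamma$.

\subsection{Orthogonal families}\label{families}

For $P\in\cp(M_{0})$, the images of the simple coroots outside $M_{0}$ form a basis of $X$. The dual basis generates a cone in $V^{*}$, and these cones are the chambers of a complete fan. The cones of the fan are indexed by $\cf$, and that of $Q=LN_{Q}$ spans the annihilator of $V^{L}$. Let $\varpi_{i}$, $i\in I$, be the primitive generators of the rays, and let $I_{Q}\subset I$ index those in the cone of $Q$. For adjacent chambers $P,P'$, let $\beta_{P,P'}$ be the member of the basis attached to $P$ that vanishes on the common wall.

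A family $y=(y_{P})_{P\in\cp(M_{0})}$ of points of $V$ is \emph{orthogonal} if $y_{P}-y_{P'}$ is a multiple of $\beta_{P,P'}$ for all adjacent $P,P'$. It is \emph{positive} if these multiples are non-negative, and \emph{integral} if all $y_{P}$ lie in $X$. The coordinates
$$
h_{i}(y)=\varpi_{i}(y_{P}),\qquad\text{for any $P$ with } i\in I_{P},
$$
identify the space $\cy$ of orthogonal families with $\br^{I}$, and the integral families with $\bz^{I}$.

For positive $y$, let $\Pi(y)$ be the convex hull of the $y_{P}$. A linear form in the chamber of $P$ attains its maximum on $\Pi(y)$ at $y_{P}$ (\cite{A1}, \S3). Hence
\begin{equation}\label{inequalities}
\Pi(y)=\{a\in V\mid\varpi_{i}(a)\leq h_{i}(y)\text{ for all } i\in I\},\qquad \Pi(y+y')=\Pi(y)+\Pi(y')
\end{equation}
for positive $y,y'$. For $Q=LN_{Q}\in\cf$, the subfamily $y^{Q}=(y_{P})_{P\subset Q}$ is, up to translation, a positive family for $L$. Its convex hull is a face of $\Pi(y)$ parallel to $V^{L}$. If $y$ is in the interior of the cone of positive families, then $\Pi(y)$ is a simple polytope whose normal fan is the fan above.

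We shall use one test family for each $L\in\cl$:
$$
z_{L}=\Big(\sum_{\alpha\text{ root of $A$ in }N_{P}\cap L}\bar\alpha^{\vee}\Big)_{P\in\cp(M_{0})}.
$$
It is positive, and $\Pi(z_{L})$ is a polytope of full dimension in $V^{L}$, equal to its own face for every $Q\in\cp(L)$. The family $z_{G}$ lies in the interior of the positive cone.

\subsection{The fundamental domain}

For $P\in\cp(M_{0})$ and $g=nmk$ with $n\in N_{P}(F)$, $m\in M_{0}(F)$ and $k\in K$, put $H_{P}(g)=\nu_{M_{0}}(m)$. This element of $\Lambda_{M_{0}}$ lies above $\nu_{G}(g)$, and
\begin{equation}\label{translate}
H_{P}(tg)=\nu_{M_{0}}(t)+H_{P}(g),\qquad t\in M_{0}(F).
\end{equation}
The same definitions apply over $\fqbar(\!(\ep)\!)$, that is, to geometric points of the affine grassmannian.

\begin{lem}\label{surjective}
The homomorphism $\nu_{M_{0}}:T(F)\to\Lambda_{M_{0}}$ is surjective, and its kernel $T^{1}$ is open and compact.
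\end{lem}

\begin{proof}
The second assertion holds because $T$ is elliptic in $M_{0}$. For the first, we may pass to a central extension of $G$ by a split torus and assume that $G_{\mathrm{der}}$ is simply connected, so that $\Lambda_{M_{0}}$ is torsion free. Let $E$ be the splitting field of $T$, with uniformizer $\ep_{E}$. For $\lambda\in X_{*}(T)$, the Kottwitz homomorphism over $E$ sends $t=N_{E/F}(\lambda(\ep_{E}))$ to $[E:F]$ times the class of $\lambda$. On $M_{0}(F)$ this homomorphism equals $[E:F]\,\nu_{M_{0}}$, since $E/F$ is totally ramified. So $\nu_{M_{0}}(t)$ is the class of $\lambda$.
\end{proof}

We can therefore represent each class in $T(F)\backslash G(F)$ by an element $g$ with $\nu_{G}(g)=0$. Then $H(g)=(H_{P}(g))_{P}$ is a family in $X$, determined by the class up to translation by $X$. Its convex hull is $\ec(gK)$.

A geometric point $gK$ of $\xx_{\gamma}$ is \emph{regular} if the reduction of $\Ad(g)^{-1}\gamma$ modulo $\ep$ is regular, that is, lies in only finitely many Borel subalgebras. Such points exist, by the Kostant section (see also \cite{KL}, \S4). The next result is stated in \cite{GKM} over $\mathbf{C}(\!(\ep)\!)$, and we follow the proof given there.

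\begin{prop}[Goresky-Kottwitz-MacPherson]\label{bound}
Let $x$ be a geometric point of $\xx_{\gamma}$, and let $P,P'\in\cp(M_{0})$ be adjacent. Then $H_{P}(x)-H_{P'}(x)$ lies on the segment from $0$ to
$$
\sum_{\alpha\text{ root of $T$ in }N_{P}\cap N_{P'}^{-}}\val(\alpha(\gamma))\,\bar\alpha^{\vee}\ \in\ \br_{\geq0}\,\beta_{P,P'},
$$
and it equals this sum if $x$ is regular.
\end{prop}

\begin{proof}
Suppose first that $T=A$, so that the sum has a single term $\alpha$. Let $Q=LN_{Q}$ be generated by $P$ and $P'$. After a translation by $A$, we have $x=u_{\alpha}(c)nK$, with $u_{\alpha}(c)$ in the root subgroup and $n$ in $N_{Q}$. The identity
\begin{equation}\label{sl2}
\begin{pmatrix}1&c\\0&1\end{pmatrix}=\begin{pmatrix}1&0\\c^{-1}&1\end{pmatrix}\begin{pmatrix}c&0\\0&c^{-1}\end{pmatrix}\begin{pmatrix}c^{-1}&1\\-1&0\end{pmatrix}
\end{equation}
shows that $H_{P}(x)-H_{P'}(x)=j\alpha^{\vee}$ with $j=\max\{0,-\val c\}$. The component in $\kl$ of the integral element $\Ad(u_{\alpha}(c)n)^{-1}\gamma$ is $\gamma+c\,\alpha(\gamma)e_{\alpha}$, where $e_{\alpha}$ is the root vector. Hence $j\leq\val\alpha(\gamma)$. If the inequality is strict, this component is central in $\kl$ modulo $\ep$. The reduction of the whole element then lies in every Borel subalgebra of $\mathfrak{q}$, and $x$ is not regular.

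In general, pass to a finite extension that splits $T$, and conjugate $T$ to $A$ inside $M_{0}$. This preserves regularity, and multiplies both vectors in the statement by the ramification index. Choose Borel subgroups $B\subset P$ and $B'\subset P'$ containing $A$ with $B\cap M_{0}=B'\cap M_{0}$. A minimal gallery from $B$ to $B'$ crosses exactly the walls of the roots in $N_{P}\cap N_{P'}^{-}$, once each. Add the relations of the split case along the gallery and project to $V$, where each of these coroots becomes a positive multiple of $\beta_{P,P'}$.
\end{proof}

Fix a regular geometric point $x_{0}$ with $\nu_{G}(x_{0})=0$, and put $\sigma=H(x_{0})$. Then $\Sigma_{\gamma}=\Pi(\sigma)$ and
$$
F_{\gamma}(\fq)=\{gK\in G(F)/K\mid\Ad(g)^{-1}\gamma\in\kg(\co),\ \nu_{G}(g)=0,\ \Pi(H(g))\subset\Sigma_{\gamma}\}.
$$
Proposition \ref{bound} determines $\sigma$ up to translation by $X$, so by lemma \ref{surjective} the cardinality of this set does not depend on $x_{0}$. The proposition also shows that, for every $Q\in\cp(L)$, the family $\sigma^{Q}$ is a translate of the family $\sigma^{L}$ that defines $F_{\gamma}^{L}$.

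\subsection{Parabolic descent}

For a function $f$ on $T(F)\backslash G(F)/K$, we abbreviate
$$
\langle f\rangle=\int_{T(F)\backslash G(F)}\mathbf{1}_{\kg(\co)}\big(\Ad(g)^{-1}\gamma\big)f(g)\,\frac{dg}{dt}.
$$
This is a finite sum, because the orbit of $\gamma$ is closed. The analogues of $\langle\,\cdot\,\rangle$ and $H$ for $L\in\cl$ are written $\langle\,\cdot\,\rangle_{L}$ and $H^{L}$.

\begin{prop}[Harish-Chandra]\label{descent}
Let $Q\in\cp(L)$, and let $\phi$ be a translation invariant function of positive families for $L$. Then
$$
\big\langle\phi(H(g)^{Q})\big\rangle=q^{\delta_{L}}\big\langle\phi(H^{L}(l))\big\rangle_{L}.
$$
\end{prop}

\begin{proof}
Write $g=lnk$ with $l\in L(F)$, $n\in N_{Q}(F)$ and $k\in K$. Then $dg=dl\,dn\,dk$ and $H(g)^{Q}=H^{L}(l)$. Put $Y=\Ad(l)^{-1}\gamma$. The map $n\mapsto\Ad(n)^{-1}Y-Y$ is triangular for the filtration of $N_{Q}$ by height, and it acts by $\ad Y$ on the graded pieces. It is thus a bijection $N_{Q}(F)\to\kn_{Q}(F)$ that multiplies measures by $q^{-\delta_{L}}$. So the integral of $\mathbf{1}_{\kg(\co)}(\Ad(n)^{-1}Y)$ over $n$ is $q^{\delta_{L}}\mathbf{1}_{\kl(\co)}(Y)$.
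\end{proof}

\section{Counting points by complementary polytopes}\label{sec count}

\subsection{The complementary polytope}

\begin{defn}
For $gK\in\xx_{\gamma}(\fq)$ with $\nu_{G}(g)=0$, let $D(g)=\sigma-H(g)$. This family is integral, and it is positive by proposition \ref{bound}. We call $\Pi(D(g))$ the \emph{complementary polytope} of $gK$.
\end{defn}

For a positive integral family $y$, put $\chi(y)=|\Pi(y)\cap X|$.

\begin{prop}\label{unfold}
We have $|F_{\gamma}(\fq)|=\vol_{dt}(T^{1})\cdot\langle\chi(D)\rangle$.
\end{prop}

\begin{proof}
The left hand side is the volume of $\{g\in G(F)\mid gK\in F_{\gamma}\}$, which we compute by integrating first along the cosets $T(F)g$. Let $gK\in\xx_{\gamma}(\fq)$ with $\nu_{G}(g)=0$. By (\ref{inequalities}) and (\ref{translate}), the point $tgK$ lies in $F_{\gamma}$ exactly when $\lambda=\nu_{M_{0}}(t)$ lies in $X$ and
$$
\varpi_{i}(\lambda)+h_{i}(H(g))\leq h_{i}(\sigma)\qquad\text{for all }i\in I.
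$$
This says that $\lambda\in\Pi(D(g))\cap X$. By lemma \ref{surjective}, these $t$ form $\chi(D(g))$ cosets of $T^{1}$.
\end{proof}

\subsection{Volumes of faces}

For positive $y$ and $Q\in\cp(L)$, let $\rv^{Q}(y)$ be the $r(L)$-dimensional volume of the face spanned by $y^{Q}$. Let $\rv_{M}(y)=\vol(\pi_{M}\Pi(y))$, so that Arthur's weight is $\rv_{M}(H(g))$.

We use two classical facts about polytopes $C_{1},\dots,C_{k}$. The volume of $\sum t_{j}C_{j}$ is a homogeneous polynomial in the real numbers $t_{j}\geq0$ (Minkowski). If the $C_{j}$ have vertices in a lattice, the number of lattice points of $\sum t_{j}C_{j}$ is a polynomial in the integers $t_{j}\geq0$ (Bernstein, McMullen \cite{M1}). Apply them to a finite set of generators of the monoid of positive integral families. The resulting polynomials are unchanged when $(t_{j})$ is shifted by an integral relation among the generators, since this is so for all large $t_{j}$. Hence $\rv^{Q}$, $\rv_{M}$ and $\chi$ extend uniquely to polynomials on $\cy$, and $\rv^{Q}$ is homogeneous of degree $r(L)$.

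We also need an elementary estimate. In a vector space with a lattice, let $C$ be a polytope, let $Z$ be a polytope of full dimension in a rational subspace $U$, and let $\pi$ be the projection modulo $U$. Then
\begin{equation}\label{fubini}
\lim_{t\to+\infty}\frac{\vol(C+tZ)}{\vol_{U}(tZ)}=\vol(\pi(C)).
\end{equation}
This follows from Fubini's theorem, as the fiber of $C+tZ$ above a point of $\pi(C)$ is the sum of $tZ$ and a non-empty set of bounded diameter.

\begin{lem}\label{span}
Let $\cv$ be the linear span of the polynomials $\rv^{Q}$, $Q\in\cf$.
\begin{enumerate}
\item The space $\cv$ is stable under $y\mapsto-y$ and under all translations of $\cy$.
\item It contains $\rv_{M}$ for every $M\in\cl$.
\item It contains $\chi$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The first claim follows from homogeneity. For the second, it is enough by Taylor's formula to show that $\cv$ is stable under differentiation. We differentiate $\rv^{Q}$ in the interior of the positive cone. For $i\notin I_{Q}$, increasing $h_{i}$ pushes out one facet of the face $Q$ if $I_{Q}\cup\{i\}=I_{Q'}$ for some $Q'\in\cf$, and leaves this face unchanged otherwise. In the first case $\partial\rv^{Q}/\partial h_{i}=\rv^{Q'}$, because $\varpi_{i}(X^{L})=\bz$. In the second case the derivative is $0$. The derivative along a constant family is also $0$. These directions span $\cy$, since the $\varpi_{i}$, $i\in I_{Q}$, are linearly independent.

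(2) By (\ref{fubini}), the polynomial $\rv_{M}(y)$ is a constant multiple of the coefficient of $t^{r(M)}$ in $\rv^{G}(y+tz_{M})$. This coefficient lies in $\cv$ by (1).

(3) Let $\Omega\subset V$ be a fundamental parallelepiped for $X$. For $\xi\in\Omega$, let $[\xi]$ be the integral family with coordinates $\lfloor\varpi_{i}(\xi)\rfloor$, and define an operator on polynomials by
$$
(\Theta\phi)(y)=\int_{\Omega}\phi(y+[\xi])\,d\xi.
$$
It is a convex combination of finitely many translations. So it preserves $\cv$, and $1-\Theta$ lowers degrees. If $y$ is integral and far enough inside the positive cone, then $\Pi(y+[\xi])$ and $\Pi(y)+\xi$ have the same lattice points by (\ref{inequalities}). Therefore
$$
(\Theta\chi)(y)=\int_{\Omega}|(\Pi(y)+\xi)\cap X|\,d\xi=\rv^{G}(y).
$$
Such $y$ are Zariski dense, so $\Theta\chi=\rv^{G}$. Thus $\chi$ equals the finite sum $\sum_{k\geq0}(1-\Theta)^{k}\rv^{G}$, which lies in $\cv$.
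\end{proof}

For $Q\in\cp(L)$, recall that $\sigma^{Q}$ is a translate of $\sigma^{L}$. Proposition \ref{descent} then gives
\begin{equation}\label{u}
\langle\rv^{Q}(D)\rangle=q^{\delta_{L}}\big\langle\vol\Pi(\sigma^{L}-H^{L})\big\rangle_{L}.
\end{equation}
The right hand side depends only on $L$, and we denote it by $u_{L}$.

\begin{lem}\label{average}
For every $\phi\in\cv$,
$$
\langle\phi(D)\rangle=\sum_{L\in\cl}a_{L}(\phi)\,u_{L},\qquad\text{where}\quad a_{L}(\phi)=\lim_{t\to+\infty}\frac{\phi(tz_{L})}{\vol_{V^{L}}(t\,\Pi(z_{L}))}.
$$
\end{lem}

\begin{proof}
By linearity we may take $\phi=\rv^{Q}$ with $Q\in\cp(L')$. As $\Pi(z_{L})\subset V^{L}$, the number $\rv^{Q}(tz_{L})$ vanishes unless $L'\subset L$. It is homogeneous of degree $r(L')$ in $t$, so the limit is also $0$ for $L'\subsetneq L$. For $L'=L$ the face is the whole polytope and the limit is $1$. The assertion is thus (\ref{u}).
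\end{proof}

\subsection{Application to the weighted orbital integral}

\begin{proof}[Proof of theorem \ref{main}]
We apply lemma \ref{average} twice. Take first $\phi=\chi$. The number of lattice points of $t\,\Pi(z_{L})$ is asymptotic to its volume in $V^{L}$, so $a_{L}(\chi)=1$. By proposition \ref{unfold}, we get $|F_{\gamma}(\fq)|=\vol_{dt}(T^{1})\sum_{L}u_{L}$. The same identity for the group $L'\in\cl$, multiplied by $q^{\delta_{L'}}$, reads
$$
q^{\delta_{L'}}|F_{\gamma}^{L'}(\fq)|=\vol_{dt}(T^{1})\sum_{L\subset L'}u_{L},
$$
because the exponent $\delta_{L}$ computed inside $L'$ is $\delta_{L}-\delta_{L'}$. By M\"obius inversion,
\begin{equation}\label{first}
u_{L'}=\frac{1}{\vol_{dt}(T^{1})}\sum_{L\subset L'}\mu(L,L')\,q^{\delta_{L}}|F_{\gamma}^{L}(\fq)|.
\end{equation}

Take next $\phi(y)=\rv_{M}(\sigma-y)$. It lies in $\cv$ by lemma \ref{span}, and $\langle\phi(D)\rangle=J_{M}(\gamma)$. We have $\phi(tz_{L})=p(-t)$, where $p$ is the polynomial given for $t\geq0$ by
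$$
p(t)=\vol\big(\pi_{M}(\Sigma_{\gamma})+t\,\pi_{M}\Pi(z_{L})\big).
$$
Apply (\ref{fubini}) in $V/V^{M}$, with $U=V^{M\vee L}/V^{M}$. If $X^{M}\cap X^{L}\neq0$, then $\deg p\leq\dim U<r(L)$, and $a_{L}(\phi)=0$. Otherwise $\pi_{M}:V^{L}\to U$ is an isomorphism that multiplies volumes by $[X^{M\vee L}:X^{M}\oplus X^{L}]$, and
$$
p(t)=c_{M}(L)\vol_{V^{L}}(\Pi(z_{L}))\,t^{r(L)}+\text{terms of lower degree}.
$$
In both cases $a_{L}(\phi)=(-1)^{r(L)}c_{M}(L)$, and hence
\begin{equation}\label{second}
J_{M}(\gamma)=\sum_{L\in\cl}(-1)^{r(L)}c_{M}(L)\,u_{L}.
\end{equation}
Substituting (\ref{first}) into (\ref{second}) gives the theorem.
\end{proof}

\section{Calculations for $\gl_{2}$}\label{sec gl2}

From now on $\vol_{dt}(T^{1})=1$. The \emph{mass} of a subset of $T(F)\backslash\xx_{\gamma}(\fq)$ is the value of $\langle\,\cdot\,\rangle$ on its characteristic function. For both types of elements of $\mathfrak{gl}_{2}(F)$, we sort the points $gK$ by an integer $j$ and record the matrix $Y=g^{-1}\gamma g$.

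\subsection{Split elements}

Let $\gamma=\diag(b,b')$ with $\val(b-b')=n$. By the Iwasawa decomposition, $\langle\,\cdot\,\rangle$ is the sum over the matrices $g=\left(\begin{smallmatrix}1&c\\0&1\end{smallmatrix}\right)$ with $c\in\ep^{-n}\co/\co$. Here
\begin{equation}\label{Ysplit}
Y=\begin{pmatrix}b&(b-b')c\\0&b'\end{pmatrix},
\end{equation}
and $\ec(gK)$ is a segment of length $j=\max\{0,-\val c\}$ by (\ref{sl2}). For $0\leq k\leq n$, the set $\{j\leq k\}$ has mass $q^{k}$. Consequently
\begin{equation}\label{gl2}
|F_{\gamma}(\fq)|=\langle n-j+1\rangle=\sum_{k=0}^{n}q^{k},\qquad
\langle j^{2}\rangle=n^{2}q^{n}-\sum_{k=0}^{n-1}(2k+1)q^{k}.
\end{equation}
Theorem \ref{main} gives $J_{T}(\gamma)=(n+1)q^{n}-|F_{\gamma}(\fq)|=nq^{n}-\sum_{k=0}^{n-1}q^{k}$.

\subsection{Anisotropic elements}

Let $\gamma$ be multiplication by $b\sqrt{\ep}$ on $E=F(\sqrt{\ep})$, with $\val(b)=n$. Every lattice in $E$ is an $E^{\times}$-multiple of exactly one of the orders $\co_{j}=\co+\ep^{j}\co_{E}$, $j\geq0$. In the basis $(1,\ep^{j}\sqrt{\ep})$ of $\co_{j}$ we have
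\begin{equation}\label{Yell}
Y=\begin{pmatrix}0&b\ep^{j+1}\\ b\ep^{-j}&0\end{pmatrix}.
\end{equation}
So the orbits of $T(F)=E^{\times}$ on $\xx_{\gamma}(\fq)$ are indexed by $0\leq j\leq n$, and the $j$-th one has mass $[\co_{E}^{\times}:\co_{j}^{\times}]=q^{j}$.

\section{Calculations for $\gl_{3}$}

\subsection{Reduction to $\gl_{2}$}

In theorems \ref{split} and \ref{mixed} we have $\gamma=\diag(a,\gamma')$, with $\gamma'$ as in \S\ref{sec gl2}. In the split case, put $m=n_{1}$ and $n=n_{2}$. Then in both cases
$$
d:=\val\det(a-\gamma')=\min\{2m,2n+1\}.
$$
For $0\leq k\leq d$, let $e_{k}=\min\{k,d-k\}$. Note that $e_{k}\leq\min\{m,n\}$.

Let $Q$ be the upper block triangular subgroup with Levi factor $M=\gl_{1}\times\gl_{2}$. By the Iwasawa decomposition, we integrate over the elements
$$
g=\begin{pmatrix}1&0\\0&g'\end{pmatrix}\begin{pmatrix}1&v\\0&1_{2}\end{pmatrix},
$$
where $g'$ is integrated as in \S\ref{sec gl2} and the row vector $v$ is summed over $(F/\co)^{2}$. Let $j$ and $Y$ be attached to $g'$. Then $gK\in\xx_{\gamma}$ if and only if $v(a-Y)=0$ in $(F/\co)^{2}$. The weight $w=\rv_{M}(g)$ is the least integer $k\geq0$ with $\ep^{k}v=0$. Indeed, conjugation by $\gl_{2}(\co)$ reduces this to $v=(c,0)$, where (\ref{sl2}) applies.

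By (\ref{Ysplit}) and (\ref{Yell}), the least valuation of an entry of $a-Y$ is $s=\min\{m,n-j\}$. So the admissible $v$ form a module isomorphic to $\co/\ep^{s}\oplus\co/\ep^{d-s}$. Its submodule killed by $\ep^{k}$ has length
$$
\min\{k,s\}+\min\{k,d-s\}=k+\min\{e_{k},s\}=k+\min\{e_{k},n-j\}.
$$
Thus, for given $g'$, the number of admissible $v$ with $w>k$ is
\begin{equation}\label{R}
R_{j,k}=q^{d}-q^{k+\min\{e_{k},\,n-j\}},\qquad 0\leq j\leq n,\quad 0\leq k\leq d.
\end{equation}

\begin{lem}\label{S}
The sum $S=\sum_{k=0}^{d-1}\sum_{j=0}^{n}q^{j}R_{j,k}$ equals
$$
\sum_{d/2<k\leq d}(2k-d)q^{n+k}-\sum_{i=0}^{d-1}\big(\lfloor i/2\rfloor+1\big)q^{i}.
$$
\end{lem}

\begin{proof}
Separating the terms with $j\leq n-e_{k}$ from the others, we find
$$
\sum_{j=0}^{n}q^{j}R_{j,k}=\sum_{i=d}^{n+d}q^{i}-\sum_{i=k+e_{k}}^{n+k}q^{i}-e_{k}q^{n+k}
=\sum_{i=n+k+1}^{n+d}q^{i}-e_{k}q^{n+k}-\sum_{2k\leq i<d}q^{i}.
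$$
Now sum over $k$. The first two terms give $\sum_{k=0}^{d}(k-e_{k})q^{n+k}$, and $k-e_{k}=\max\{0,2k-d\}$. In the last term, $q^{i}$ occurs for $\lfloor i/2\rfloor+1$ values of $k$.
\end{proof}

\subsection{Mixed case}

\begin{proof}[Proof of theorem \ref{mixed}]
Here $M_{0}=M$, and the elements $g'$ with invariant $j$ have mass $q^{j}$. So $J_{M_{0}}(\gamma)=\langle w\rangle=S$.
\end{proof}

\subsection{Split case}

\begin{proof}[Proof of theorem \ref{split}]
Put $n_{\beta}=\val\beta(\gamma)$. By (\ref{first}) and (\ref{gl2}), we have $u_{T}=q^{\delta}$ and $u_{M_{\beta}}=\sum_{i=1}^{n_{\beta}}q^{\delta-i}$. Moreover $c_{M_{\alpha}}(T)=\sum_{\beta\neq\alpha}n_{\beta}$, and $c_{M_{\alpha}}(M_{\beta})=1$ for the two positive roots $\beta\neq\alpha$, while $c_{M_{\alpha}}(M_{\alpha})=c_{M_{\alpha}}(G)=0$. The formula for $J_{M_{\alpha}}(\gamma)$ is therefore (\ref{second}).

For $J_{T}(\gamma)$, consider the possibly degenerate hexagon $\ec(gK)$. Its edge $Q$ has length $j$ and lies at lattice distance $w$ from the opposite edge. Prolonging the two edges next to $Q$, we get a trapezoid with parallel sides $j$ and $j+w$. The hexagon is this trapezoid with two equilateral corners removed. The sides $\ell,\ell'$ of the corners are the lengths of two edges of the hexagon, with directions $\alpha_{12}^{\vee}$ and $\alpha_{13}^{\vee}$. Hence
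$$
\rv_{T}(g)=jw+\tfrac12w^{2}-\tfrac12\ell^{2}-\tfrac12\ell'^{2}.
$$
By proposition \ref{descent} and (\ref{gl2}),
$$
\langle\ell^{2}\rangle=\langle\ell'^{2}\rangle=m^{2}q^{n+2m}-\sum_{k=m}^{2m-1}(2k-2m+1)q^{n+k}.
$$

Next, $jw+\frac12w^{2}=\sum_{0\leq k<w}(j+k+\frac12)$. The elements $g'$ with invariant $j$ have mass $q^{j}-q^{j-1}$ for $j\geq1$, and mass $1$ for $j=0$. As $d=2m$, summation by parts in $j$ gives
$$
\langle jw+\tfrac12w^{2}\rangle=-S+\sum_{k=0}^{2m-1}\Big[(n+k+\tfrac32)q^{n}R_{n,k}-\sum_{j=0}^{n-1}(j+k+\tfrac32)q^{j}(R_{j+1,k}-R_{j,k})\Big].
$$
By (\ref{R}), the quantity $q^{j}(R_{j+1,k}-R_{j,k})$ equals $q^{n+k}-q^{n+k-1}$ for $j\geq n-e_{k}$, and vanishes otherwise. So the inner sum is $p_{k}(q^{n+k}-q^{n+k-1})$, where $p_{k}=e_{k}(n+k+1-\frac12e_{k})$. We have $p_{0}=p_{2m}=0$ and
$$
p_{k+1}-p_{k}-(n+k+\tfrac32)=\begin{cases}0,&\text{if }0\leq k<m,\\ 4m-2n-4k-4,&\text{if }m\leq k<2m.\end{cases}
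$$
Since $R_{n,k}=q^{2m}-q^{k}$, it follows that
$$
\langle jw+\tfrac12w^{2}\rangle=-S+(2mn+2m^{2}+2m)q^{n+2m}+\sum_{k=m}^{2m-1}(4m-2n-4k-4)q^{n+k}.
$$
Subtracting $\langle\ell^{2}\rangle$ and inserting lemma \ref{S}, we obtain
$$
J_{T}(\gamma)=\sum_{i=0}^{2m-1}\big(\lfloor i/2\rfloor+1\big)q^{i}+\sum_{k=m}^{2m-1}(4m-2n-4k-3)q^{n+k}+(m^{2}+2mn)q^{n+2m}.
$$
Grouping the terms of the first sum in pairs, and putting $i=n+k$ in the second, gives the stated formula.
\end{proof}

\begin{rem}
In this case theorem \ref{main} reads
$$
J_{T}(\gamma)=|F_{\gamma}(\fq)|-\sum_{\beta>0}(\delta-n_{\beta}+1)\sum_{i=1}^{n_{\beta}}q^{\delta-i}+(n_{1}^{2}+2n_{1}n_{2}-1)q^{\delta}.
$$
Together with theorem \ref{split}, this recovers the number of points of $F_{\gamma}$ given by the affine paving of \cite{C1}. For instance, if $n_{1}=n_{2}=1$, then $J_{T}(\gamma)=3q^{3}-5q^{2}+q+1$ and $|F_{\gamma}(\fq)|=q^{3}+4q^{2}+q+1$.
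\end{rem}

\end{document}
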